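\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Rdn}{\mathcal{R}^{\leq 1}}
\newcommand{\Markov}{\mathbf{Markov}}
\newcommand{\UR}{\mathbf{URiesz}_\Diamond}
\newcommand{\AUR}{\mathbf{AURiesz}_\Diamond}
\newcommand{\CAUR}{\mathbf{CAURiesz}_\Diamond}

\title{A Short Proof of the Duality between\\ Markov Processes and Modal Riesz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Furber, Mardare and Mio that Markov processes on compact Hausdorff spaces are dually adjoint to Archimedean unital modal Riesz spaces, and dually equivalent to the uniformly complete ones. Yosida duality is not assumed. What is needed of it is derived from one inequality and a standard compactness argument. The modal adjunction then follows from the unique extension of positive operators. The proof also covers non-Archimedean spaces.
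\end{abstract}

\section{Introduction}

A Markov process can be described by saying where each state goes, or by saying how the expected value of each observable changes in one step. The second description is the basis of real-valued probabilistic logics, starting with Kozen's probabilistic PDL \cite{Koz85}. In the \emph{Riesz modal logic} of Furber, Mardare and Mio \cite{MFM17,FMM20}, observables form a Riesz space and the one-step expectation is a modality $\Diamond$.

Their main theorem \cite[Theorem 5.1]{FMM20} states that the two descriptions determine each other: there is an adjunction between $\Markov$ and $\AUR\op$ which restricts to an equivalence
\[
\Markov\simeq\CAUR\op .
\]
From it they deduce that the logic is complete and characterizes behavioural equivalence. Their proof starts from Yosida's representation theorem \cite{Yos41}, puts it in the form of an adjunction, and then checks that each component of this adjunction respects the modal structure.

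\subsection{Contributions of this work}

We prove the whole theorem, including the underlying representation theorem, from the definitions. There are two simplifications.
\begin{enumerate}
\item \textbf{One lemma supplies the points of the spectrum.} The element $\|a\|u-|a|$ always lies in a maximal ideal (Lemma~\ref{lem:key}). Applied in a quotient $A/J$ by a maximal ideal, this says that $A/J\cong\R$. Applied in $A$, it says that $A$ is represented isometrically on its spectrum. No theory of disjointness, prime ideals or totally ordered Riesz spaces is needed.
\item \textbf{One lemma lifts the duality.} Positive operators from $A$ into $C(X)$ extend uniquely to $C(\Spec(A))$ (Lemma~\ref{lem:ext}). Existence constructs the dual Markov process, and uniqueness gives its universal property. Functoriality of the spectrum, naturality and the triangle identities are then automatic.
\end{enumerate}
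Besides elementary facts on Riesz spaces and normed spaces, the proof uses Zorn's lemma, Tychonoff's theorem, Urysohn's lemma and the description of adjunctions by universal arrows. The origins of the individual ideas are recorded in Section~\ref{sec:related}.

\subsection{Organization of this work}

\noindent\textbf{Section~\ref{sec:background}: Technical background.} This section fixes definitions and notation, and may be skipped by readers of \cite{FMM20}.

\smallskip\noindent\textbf{Section~\ref{sec:rep}: Representation of unital Riesz spaces.} We construct the spectrum and prove the extension lemma.

\smallskip\noindent\textbf{Section~\ref{sec:duality}: Duality.} We prove the main result (Theorem~\ref{thm:main}) and compare the proof with earlier ones.

\smallskip\noindent\textbf{Section~\ref{sec:conclusions}: Conclusions.} We note a consequence of dropping the Archimedean hypothesis.

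\section{Technical background}\label{sec:background}

\subsection{Markov processes and coalgebra}

Throughout, $X$ and $Y$ are compact Hausdorff spaces, possibly empty. We write $C(X)$ for the Banach space of continuous real functions on $X$, ordered pointwise, and $\one$ for the constant function $1$. A continuous $f:X\to Y$ induces $C(f):C(Y)\to C(X)$, $g\mapsto g\circ f$.

As in \cite[\S 2.1]{FMM20}, $\Rdn(X)$ is the space of positive linear functionals $\mu:C(X)\to\R$ with $\mu(\one)\leq1$, under the topology of pointwise convergence, and $\Rdn(f)(\mu)=\mu\circ C(f)$. By the Riesz--Markov--Kakutani theorem these functionals are exactly the integrals against Radon subprobability measures. This explains the terminology, but we shall only work with the functionals.

\begin{definition}
A \emph{Markov process} is a pair $(X,\alpha)$ with $\alpha:X\to\Rdn(X)$ continuous. A \emph{morphism} $(X,\alpha)\to(Y,\beta)$ is a continuous $f:X\to Y$ with $\beta\circ f=\Rdn(f)\circ\alpha$. The resulting category is $\Markov$.
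\end{definition}

\subsection{Riesz spaces}

A \emph{Riesz space} is an ordered real vector space whose order is a lattice, with join $\sqcup$ and meet $\sqcap$; see \cite{LZ71}. Put $|a|=a\sqcup(-a)$ and $a^+=a\sqcup0$. A \emph{unital} Riesz space $A$ has a distinguished element $u\geq0$ such that every $|a|$ is below some multiple of $u$. A \emph{homomorphism} is a linear map preserving $\sqcup$, $\sqcap$ and $u$. The formula
\[
\|a\|=\inf\{r\geq0 : |a|\leq ru\}
\]
defines a seminorm. The space $A$ is \emph{Archimedean} exactly when this is a norm, and an Archimedean $A$ is \emph{uniformly complete} when the norm is complete. For $C(X)$ with unit $\one$ we get the supremum norm, so $C(X)$ has both properties.

An \emph{ideal} is a linear subspace $I$ such that $b\in I$ and $|c|\leq|b|$ imply $c\in I$. Kernels of homomorphisms are ideals, and for every ideal $I$ the quotient $A/I$ is a unital Riesz space and $A\to A/I$ is a homomorphism. The ideal generated by $b$ is $\{c: |c|\leq n|b|\text{ for some }n\in\mathbb N\}$. An ideal is \emph{proper} if it is not $A$, that is, if it omits $u$. By Zorn's lemma every proper ideal lies in a \emph{maximal} (proper) ideal.

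The \emph{spectrum} $\Spec(A)$ is the set of maximal ideals with the \emph{hull--kernel topology}, whose closed sets are the sets $\{J:J\supseteq I\}$ with $I$ an ideal.

\begin{definition}
A \emph{modality} on a unital Riesz space $A$ is a positive linear map $\Diamond:A\to A$ with $\Diamond u\leq u$. The pairs $(A,\Diamond)$, called \emph{unital modal Riesz spaces}, and the homomorphisms commuting with $\Diamond$ form the category $\UR$. Its full subcategories of Archimedean spaces, and of uniformly complete Archimedean spaces, are $\AUR$ and $\CAUR$.
\end{definition}

\subsection{Adjunctions}

We use the following criterion \cite[\S IV.1, Theorem 2]{ML71}. Let $F:\mathbf C\to\mathbf D$ be a functor. Suppose that each object $D$ of $\mathbf D$ comes with an object $GD$ of $\mathbf C$ and an arrow $\epsilon_D:FGD\to D$ such that every $h:FP\to D$ equals $\epsilon_D\circ F(h^\sharp)$ for exactly one $h^\sharp:P\to GD$. Then $Gk=(k\circ\epsilon_D)^\sharp$, for $k:D\to D'$, makes $G$ a functor right adjoint to $F$, with counit $\epsilon$ and unit $\eta_P=(\id_{FP})^\sharp$. In particular, $\eta$ and $\epsilon$ are natural.

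\section{Representation of unital Riesz spaces}\label{sec:rep}

In this section $A$ is any unital Riesz space. We begin with the lemma on which the representation rests.

\begin{lemma}\label{lem:key}
If $A\neq\{0\}$ and $a\in A$, then $b=\|a\|u-|a|$ lies in a maximal ideal.
\end{lemma}
\begin{proof}
For every $\delta>0$ we have $b+\delta u\geq0$. So both $b$ and $-b$ are below $b+2\delta u$, that is,
\[
|b|\leq b+2\delta u .
\]
If the ideal generated by $b$ contained $u$, we would have $3\delta u\leq|b|$ for some $\delta>0$. Then $\delta u\leq b$, or $|a|\leq(\|a\|-\delta)u$. Since $u\neq0$, the scalar $\|a\|-\delta$ is nonnegative, and this contradicts the definition of $\|a\|$. So $b$ generates a proper ideal.
\end{proof}

\begin{corollary}\label{cor:spec}
The map $x\mapsto\ker x$ is a homeomorphism onto $\Spec(A)$ from the space of homomorphisms $x:A\to\R$ with the topology of pointwise convergence. This space is compact Hausdorff.
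\end{corollary}
\begin{proof}
Let $J$ be a maximal ideal. The only proper ideal of $A/J$ is $\{0\}$, so by Lemma~\ref{lem:key} every positive element of $A/J$ is a multiple of the unit. Positive elements span, so $A/J\cong\R$ and $J$ is the kernel of a homomorphism to $\R$. Conversely, $\ker x$ is maximal because it has codimension one, and it determines $x$ because $x(a)$ is the only $r$ with $a-ru\in\ker x$.

Under this bijection the hull--kernel closed sets are the intersections of sets $Z(a)=\{x:x(a)=0\}$. These are also the closed sets of the pointwise topology: each $Z(a)$ is pointwise closed, the subbasic closed set $\{x:x(a)\leq r\}$ is $Z((a-ru)^+)$, and $Z(a)\cup Z(b)=Z(|a|\sqcap|b|)$. Finally, the homomorphisms form a closed subset of $\prod_{a\in A}[-\|a\|,\|a\|]$, so Tychonoff's theorem applies.
\end{proof}

From now on the points of $\Spec(A)$ are homomorphisms. Evaluation gives a homomorphism $\epsilon_A$ and a continuous map $\eta_X$:
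\begin{align*}
\epsilon_A&:A\to C(\Spec(A)), & \epsilon_A(a)&=\hat a,\quad\text{where }\hat a(x)=x(a),\\
\eta_X&:X\to\Spec(C(X)), & \eta_X(x)(g)&=g(x).
\end{align*}

\begin{proposition}[Kakutani, Krein--Krein, Yosida]\label{prop:rep}\leavevmode
\begin{enumerate}
\item $\|\hat a\|=\|a\|$ for all $a\in A$, and $\epsilon_A$ has dense image.
\item $\epsilon_A$ is bijective if and only if $A$ is Archimedean and uniformly complete.
\item $\eta_X$ is a homeomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $A=\{0\}$, the spectrum is empty and the claim is trivial. Otherwise $|x(a)|\leq\|a\|$ for every $x$, and Lemma~\ref{lem:key} provides an $x$ for which equality holds.

For density, take $g\in C(\Spec(A))$ and $\delta>0$. For any points $x,y$ choose $a_{xy}\in A$ such that $\hat a_{xy}$ agrees with $g$ at $x$ and $y$. (If $x=y$, take $g(x)u$. If not, take a linear combination of $u$ and an element on which $x$ and $y$ differ.) For fixed $x$, finitely many of the open sets $\{\hat a_{xy}>g-\delta\}$ cover $\Spec(A)$. The join $a_x$ of the corresponding elements has $\hat a_x>g-\delta$ everywhere and $\hat a_x(x)=g(x)$. In turn, finitely many of the open sets $\{\hat a_x<g+\delta\}$ cover $\Spec(A)$. The meet $a$ of the corresponding elements has $\|\hat a-g\|\leq\delta$.

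(2) By (1), $\epsilon_A$ is injective exactly when $\|\cdot\|$ is a norm. In that case its dense image is closed exactly when the norm is complete.

(3) By Urysohn's lemma $\eta_X$ is injective, so it is a homeomorphism onto its closed image. By (2), every continuous function on $\Spec(C(X))$ is of the form $\hat g$. If $\hat g$ vanishes on the image, then $g=\hat g\circ\eta_X=0$, so $\hat g=0$. By Urysohn's lemma again, the image is the whole space.
\end{proof}

\begin{lemma}[Extension]\label{lem:ext}
For every positive linear $T:A\to C(X)$ there is exactly one positive linear $\overline T:C(\Spec(A))\to C(X)$ with $\overline T\circ\epsilon_A=T$.
\end{lemma}
\begin{proof}
Any positive linear map $S$ between unital Riesz spaces satisfies $\|Sa\|\leq\|Su\|\,\|a\|$, as one sees by applying it to $-ru\leq a\leq ru$. So uniqueness follows from the density in Proposition~\ref{prop:rep}(1). Since $\|a\|=\|\hat a\|$, the same bound makes $\hat a\mapsto Ta$ a well-defined bounded linear map on a dense subspace. Let $\overline T$ be its continuous extension. If $g\geq0$ and $\hat a_n\to g$, then also $|\hat a_n|\to g$, whence $\overline Tg=\lim_n T|a_n|\geq0$.
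\end{proof}

\section{Duality between Markov processes and modal Riesz spaces}\label{sec:duality}

We first describe the two functors. One of them merely exchanges the arguments of a function of two variables.

\begin{lemma}\label{lem:swap}
The equation $\Diamond_\alpha(g)(x)=\alpha(x)(g)$ defines a bijection between Markov processes $\alpha$ on $X$ and modalities $\Diamond_\alpha$ on $C(X)$. A continuous $f:X\to Y$ is a morphism $(X,\alpha)\to(Y,\beta)$ if and only if $C(f)\circ\Diamond_\beta=\Diamond_\alpha\circ C(f)$.
\end{lemma}
\begin{proof}
Either structure is a function $X\times C(X)\to\R$ that is continuous in the first variable, linear and positive in the second, and at most $1$ on $X\times\{\one\}$. Either condition on $f$ says that $\beta(f(x))(g)=\alpha(x)(g\circ f)$ for all $x\in X$ and $g\in C(Y)$.
\end{proof}

Hence $C^\Diamond(X,\alpha)=(C(X),\Diamond_\alpha)$ and $C^\Diamond(f)=C(f)$ define a functor $C^\Diamond:\Markov\to\CAUR\op\subseteq\UR\op$.

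In the other direction, let $(A,\Diamond)$ be in $\UR$. Lemma~\ref{lem:ext}, applied to $\epsilon_A\circ\Diamond$, gives a unique positive operator $\widehat\Diamond$ on $C(\Spec(A))$ with
\begin{equation}\label{eq:hat}
\widehat\Diamond\circ\epsilon_A=\epsilon_A\circ\Diamond .
\end{equation}
It is a modality, because $\widehat\Diamond\one=\epsilon_A(\Diamond u)\leq\one$. Let $\alpha_\Diamond$ be the Markov process that corresponds to it by Lemma~\ref{lem:swap}. Thus $\alpha_\Diamond$ is the unique Markov process on $\Spec(A)$ with $\alpha_\Diamond(x)(\hat a)=x(\Diamond a)$ for all $x$ and $a$. We set
\[
\Spec^\Diamond(A,\Diamond)=(\Spec(A),\alpha_\Diamond),\qquad \Spec^\Diamond(k)(y)=y\circ k
\]
for a morphism $k:A\to B$ and $y\in\Spec(B)$.

In terms of maximal ideals, $\Spec^\Diamond(k)$ is $J\mapsto k^{-1}(J)$, the point $\eta_X(x)$ is $\{g:g(x)=0\}$, and $\hat a(J)$ is the scalar $r$ with $a-ru\in J$. So on Archimedean spaces $C^\Diamond$, $\Spec^\Diamond$, $\eta$ and $\epsilon$ are precisely the data of \cite[\S 5]{FMM20}.

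\begin{theorem}\label{thm:main}
$\Spec^\Diamond:\UR\op\to\Markov$ is a functor, right adjoint to $C^\Diamond$, and $\eta$ and $\epsilon$ are natural transformations forming the unit and counit. The adjunction restricts to one between $\Markov$ and $\AUR\op$, and further to an equivalence $\Markov\simeq\CAUR\op$.
\end{theorem}
\begin{proof}
By \eqref{eq:hat}, $\epsilon_A$ is a morphism $(A,\Diamond)\to C^\Diamond\Spec^\Diamond(A,\Diamond)$ in $\UR$. We show that it is universal. Let $h:(A,\Diamond)\to(C(X),\Diamond_\alpha)$ be a morphism. For a map $f:X\to\Spec(A)$, the equation $C(f)\circ\epsilon_A=h$ reads
\[
f(x)(a)=h(a)(x).
\]
The right-hand side is a homomorphism in $a$ and continuous in $x$, so there is exactly one solution $f=h^\sharp$, and it is continuous. Moreover,
\[
C(f)\circ\widehat\Diamond\circ\epsilon_A
=h\circ\Diamond
=\Diamond_\alpha\circ h
=\Diamond_\alpha\circ C(f)\circ\epsilon_A .
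\]
The uniqueness in Lemma~\ref{lem:ext} cancels $\epsilon_A$, so $f$ is a morphism of Markov processes by Lemma~\ref{lem:swap}.

The criterion of Section~\ref{sec:background} now yields the adjunction. Its right adjoint sends $k:A\to B$ to $(\epsilon_B\circ k)^\sharp$, which is $y\mapsto y\circ k$, and its unit is $(\id_{C(X)})^\sharp=\eta_X$, as claimed.

Since $C^\Diamond$ takes values in $\CAUR$, the adjunction restricts to both full subcategories. By Proposition~\ref{prop:rep}, $\eta_X$ is always a homeomorphism, and $\epsilon_A$ is bijective for $A$ in $\CAUR$. The inverse of a bijective morphism of modal Riesz spaces is again a morphism. By Lemma~\ref{lem:swap}, so is the inverse of a morphism of Markov processes that is a homeomorphism. Hence the last restriction is an equivalence.
\end{proof}

\subsection{Relation with other works in the literature}\label{sec:related}

The theorem, for Archimedean spaces, and the definitions of its functors belong to \cite{MFM17,FMM20}. The proof in \cite{FMM20} quotes Yosida's theorem and verifies functoriality, naturality and the triangle identities for the non-modal adjunction. It then extends each functional $\alpha_\Diamond(J)$ separately, so continuity in $J$ needs an argument with nets and a comparison of weak topologies on equicontinuous sets. Further computations show that $\Spec(k)$ and $\eta_X$ are morphisms of processes. Above, the operator is extended once, so continuity is built in, and one line of algebra replaces these computations.

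Proposition~\ref{prop:rep} is classical \cite{KK40,Kak41,Yos41}, and non-Archimedean spaces were treated by Yosida and Fukamiya \cite{YF41}. The closest self-contained account is Westerbaan's \cite{Wes16}, based on lectures of van Rooij. It shows that disjoint complements are ideals, deduces that a quotient by a maximal ideal is totally ordered, proves that this quotient is Archimedean and hence $\R$, and uses another disjointness argument to separate elements. Lemma~\ref{lem:key} replaces all of these steps. Its idea is not new: it is an order-theoretic form of the Gelfand--Mazur argument, and related reasoning about ideals of ordered vector spaces goes back to Kadison \cite{Kad51} and Bonsall \cite{Bon54}. Our density argument is the usual one for the lattice Stone--Weierstrass theorem \cite{Kak41,Sto48}.

Lemma~\ref{lem:swap} is the familiar passage from kernels to operators. It is used in \cite{FMM20} and underlies the probabilistic Gelfand duality of Furber and Jacobs \cite{FJ15}, which builds on Gelfand duality and concerns complete algebras. Lifting an adjunction to algebras and coalgebras is also an established method \cite{HJ98,KKV04}, although we have not needed a general lifting theorem. What we offer is the combination of these ideas into a shorter proof.

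\section{Conclusions}\label{sec:conclusions}

The duality between Markov processes and modal Riesz spaces follows from an inequality, a density argument and the extension of a positive operator. The Archimedean property enters only in deciding when the counit is invertible. In particular, since right adjoints preserve terminal objects, $\Spec^\Diamond$ sends an initial object of $\UR$ directly to the final Markov process. The Archimedean quotient formed for this purpose in \cite[\S 6]{FMM20} can therefore be omitted.

\end{document}
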